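\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\Hext}{\mathcal H_{\mathrm{ext}}(n,k)}
\newcommand{\Prob}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{A short proof of the exact minimum degree threshold for perfect matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\ge 3$ and $k/2\le \ell\le k-1$, Treglown and Zhao determined the minimum $\ell$-degree that forces a perfect matching in a large $k$-uniform hypergraph. We give a short proof of their theorem that relies only on Hall's theorem and Azuma's inequality. We cut the vertex set at random into parts of sizes $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$, and repair a failure of Hall's condition by exchanging vertices between parts. The proof uses neither absorption nor a division into extremal and non-extremal cases.
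\end{abstract}

\maketitle

\section{Introduction}
Dirac's theorem implies that a graph of even order $n$ and minimum degree at least $n/2$ has a perfect matching. Much work has gone into finding analogues of this fact for hypergraphs, where a \emph{perfect matching} is a set of edges that partitions the vertex set. For a $k$-uniform hypergraph $H$ and $S\subseteq V(H)$, let $d_H(S)$ count the edges that contain $S$. The least value of $d_H(S)$ over the $\ell$-sets $S$ is the \emph{minimum $\ell$-degree} $\delta_\ell(H)$; for $\ell=k-1$ it is also called the \emph{minimum codegree}.

K\"uhn and Osthus~\cite{ko} found the codegree threshold for a perfect matching asymptotically, and R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} found it exactly. R\"odl, Ruci\'nski, Schacht and Szemer\'edi~\cite{rrss} gave a simple proof of a codegree bound that exceeds the exact one by $O(k)$. Pikhurko~\cite{pik} showed that the threshold is $(1/2+o(1))\binom{n}{k-\ell}$ for every $\ell\ge k/2$. Treglown and Zhao made this exact, first when $4$ divides $k$~\cite{tz1} and then in general~\cite{tz2}. The case $(k,\ell)=(4,2)$ was obtained independently by Czygrinow and Kamat~\cite{ck}. For the range $\ell<k/2$, which we do not treat, see~\cite{ms} and the recent papers cited there.

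The exact threshold is described by parity constructions. Let $k$ divide $n$, and let $A,B$ be non-empty sets that partition an $n$-set $V$. The hypergraph $\mathcal B_{n,k}(A,B)$ on $V$ has as its edges the $k$-sets $e$ with $|e\cap A|$ odd, and $\overline{\mathcal B}_{n,k}(A,B)$ has those with $|e\cap A|$ even. The family $\Hext$ consists of
\begin{itemize}
\item all $\overline{\mathcal B}_{n,k}(A,B)$ with $|A|$ odd, and
\item all $\mathcal B_{n,k}(A,B)$ with $|A|\not\equiv n/k\pmod 2$.
\end{itemize}
None of these has a perfect matching, as one sees by summing $|e\cap A|$ over the edges of such a matching. Let $\delta(n,k,\ell)$ be the largest minimum $\ell$-degree of a member of $\Hext$. The following theorem is therefore best possible.

\begin{thm}[Treglown and Zhao~\cite{tz2}]\label{main}
For all integers $k\ge3$ and $k/2\le\ell\le k-1$ there is an $n_0$ with the following property. If $n\ge n_0$ is a multiple of $k$, then every $k$-uniform hypergraph $H$ on $n$ vertices with
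$$\delta_\ell(H)>\delta(n,k,\ell)$$
has a perfect matching.
\end{thm}

The shortest earlier proof that we know of is in a later note of Treglown and Zhao~\cite{tz3}, which proves a more general result. It shortens the non-extremal case of~\cite{tz2}, but still relies on the extremal case from~\cite{tz1} and on results from~\cite{kot,lm}. In this paper we prove Theorem~\ref{main} in full from Hall's theorem and Azuma's inequality. The case $\ell=k-1$ is the theorem of~\cite{rrs}. In Section~\ref{outline} we compare the approaches and say which ideas come from earlier work.

\section{Notation and preliminaries}
\subsection{Definitions and notation}
We abbreviate $S\cup\{u\}$ to $S+u$. In a graph $G$, the neighborhood of $x$ is $N(x)$, and $d(x,Y):=|N(x)\cap Y|$. The bipartite subgraph of $G$ between $X$ and $Y$ is $G[X,Y]$.

A \emph{coloring} is a function with values in $\{0,1\}$. For a coloring $f$ and a subset $X$ of its domain, put $f(X):=\sum_{x\in X}f(x)$. A \emph{swap} in a partition exchanges two vertices that lie in different parts.

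Let $X$ be a partition of a set $U$ into $m$ sets of size $r$, and let $f$ be a coloring of the $r$-subsets of $U$. We call $X$ \emph{$f$-flexible} if, for some $d\in\{1,2\}$, there are at least $m/(500r^2)$ swaps that each raise $f(X)$ by $d$ and at least $m/(500r^2)$ swaps that each lower $f(X)$ by $d$, with no part involved in two of these swaps. Any selection of these swaps can be made simultaneously, and their effects add up.

\subsection{Useful results}
Let $H$ be a $k$-uniform hypergraph on $n$ vertices and let $j\le\ell<k$. For a $j$-set $S$, the ratio $d_H(S)/\binom{n-j}{k-j}$ is the average of $d_H(T)/\binom{n-\ell}{k-\ell}$ over the $\ell$-sets $T\supseteq S$. Hence
\begin{equation}\label{avg}
\delta_j(H)\Big/\binom{n-j}{k-j}\ \ge\ \delta_\ell(H)\Big/\binom{n-\ell}{k-\ell}.
\end{equation}

We use Hall's theorem in the following form.

\begin{prop}\label{hall}
Let $F$ be a bipartite graph with two classes of size $s$, minimum degree $\delta$ and no perfect matching. Then there are subsets $I$ and $J$ of the first and second class, with no edge between them, such that $|I|+|J|>s$ and $\delta<|I|,|J|\le s-\delta$.
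\end{prop}
\begin{proof}
Take $I$ with $|N(I)|<|I|$, and let $J$ be the complement of $N(I)$ in the second class. Then $|I|+|J|>s$, so both sets are non-empty. The degree of a vertex in either set shows that the other has size at most $s-\delta$. The lower bounds follow.
\end{proof}

Azuma's inequality (see~\cite[Chapter 7]{as}) says that a martingale $Z_0,\dots,Z_N$ with $|Z_i-Z_{i-1}|\le c$ for all $i$ satisfies $\Prob(|Z_N-Z_0|\ge\lambda)\le 2e^{-\lambda^2/(2c^2N)}$ for all $\lambda>0$. The next lemma is a standard consequence; compare~\cite{fk}.

\begin{lemma}\label{conc}
Let $|U|=N\ge jt$, and let $\mathcal F\subseteq U^j$ have size $\rho N^j$. Cut the first $jt$ terms of a uniformly random ordering of $U$ into $t$ consecutive $j$-tuples, and let $Z$ count those that lie in $\mathcal F$. Then for all $\lambda>0$,
$$\Prob(|Z-\rho t|\ge\lambda+j)\le 2e^{-\lambda^2/(8N)}.$$
\end{lemma}
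\begin{proof}
Each tuple is a uniform element of $U^j$ conditioned on having distinct entries, an event of probability at least $1-j^2/N$. So $|\mathbb EZ-\rho t|\le tj^2/N\le j$. Reveal the ordering one term at a time. A transposition matches the orderings that continue with one value of the next term to those that continue with another, and it changes $Z$ by at most $2$. So Azuma's inequality applies with $c=2$.
\end{proof}

The following lemma supplies the swaps that we use to repair Hall's condition. It is false for $r=1$, and this is why we need $k\ge3$.

\begin{lemma}\label{flex}
For every $r\ge2$ there is a $c>0$ such that the following holds for all large $m$. Let $f$ be a coloring of the $r$-subsets of a set $U$ of size $rm$, and let $X$ be a uniformly random partition of $U$ into $r$-sets. Then with probability at least $1-e^{-cm}$, either $f(X)\notin[m/3,2m/3]$ or $X$ is $f$-flexible.
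\end{lemma}
\begin{proof}
View $f$ as a symmetric function on $U^r$ that vanishes on tuples with a repeated entry, and let $\rho$ be its mean. Generate $X$ by cutting a random ordering of $U$ into consecutive $r$-tuples. If $\rho\notin[1/4,3/4]$, then Lemma~\ref{conc} gives the first alternative with the required probability. So assume that $\rho\in[1/4,3/4]$.

Choose $u,v,u',v'\in U$, $S,S'\in U^{r-1}$ and $T\in U^{r-2}$ uniformly and independently. Put $\Delta_{uv}(S):=f(S,v)-f(S,u)$ and
$$q:=\Prob\big(\Delta_{uv}(S)=1\big)=\Prob\big(\Delta_{uv}(S)=-1\big),\qquad p:=\Prob\big(\Delta_{uv}(S)\ne\Delta_{uv}(S')\big).$$
Turn one uniform $r$-tuple into an independent one by changing one coordinate at a time. With probability $\rho(1-\rho)$ the color starts at $0$ and ends at $1$, while each of the $r$ steps raises the color with probability $q$. Hence $q\ge\rho(1-\rho)/r\ge 3/(16r)$.

With probability $q^2$ we have both $\Delta_{uv}(S)=1$ and $\Delta_{u'v'}(S')=-1$. On the other hand, we never have both $\Delta_{uv}(T,u')=1$ and $\Delta_{u'v'}(T,u)=-1$, since the first forces $f(T,u,u')=0$ and the second forces $f(T,u,u')=1$. So with probability at least $q^2$,
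$$\Delta_{uv}(S)\ne\Delta_{uv}(T,u')\qquad\text{or}\qquad\Delta_{u'v'}(S')\ne\Delta_{u'v'}(T,u).$$
Each of these two events has probability $p$. Therefore $p\ge q^2/2>1/(60r^2)$.

Swapping $u$ and $v$ between parts $(S,u)$ and $(S',v)$ changes the sum of their colors by $\Delta_{uv}(S)-\Delta_{uv}(S')$. This quantity lies in $\{0,\pm1,\pm2\}$, and its distribution is symmetric about $0$. So for some $d\in\{1,2\}$ it takes each of the values $d$ and $-d$ with probability at least $p/4>1/(240r^2)$. Group consecutive parts of $X$ into $\lfloor m/2\rfloor$ pairs, and in each pair consider the swap of the last vertices of the two parts. Apply Lemma~\ref{conc} with $j=2r$ and $t=\lfloor m/2\rfloor$, once for $d$ and once for $-d$. With the required probability, each value occurs for at least $m/(500r^2)$ of these swaps.
\end{proof}

\section{Proof of Theorem~\ref{main}}
We derive Theorem~\ref{main} from a statement in which $\delta(n,k,\ell)$ does not appear. Results of this type are implicit in~\cite{tz1,tz2}; see also~\cite{ht}.

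\begin{thm}\label{struct}
Let $k\ge3$, $r:=\lceil k/2\rceil$ and $\alpha:=10^{-5}k^{-2}$, and let $n$ be a sufficiently large multiple of $k$. Let $H$ be a $k$-uniform hypergraph on $n$ vertices with
$$\delta_r(H)\ge\left(\frac12-\alpha\right)\binom{n-r}{k-r}.$$
Then $H$ has a perfect matching or is a subhypergraph of a member of $\Hext$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a partition $A,B$ with $|A|$ odd and $\big||A|-n/2\big|\le1$. Any $(k-1)$-set is completed to an edge of $\overline{\mathcal B}_{n,k}(A,B)$ by all remaining vertices of $A$ or by all remaining vertices of $B$. So this member of $\Hext$ has minimum codegree at least $n/2-k$. By~\eqref{avg}, for large $n$ we get
$$\delta_\ell(H)>\delta(n,k,\ell)\ge\left(\frac12-\alpha\right)\binom{n-\ell}{k-\ell}.$$
Since $r\le\ell$, a second use of~\eqref{avg} shows that Theorem~\ref{struct} applies to $H$. Every $n$-vertex subhypergraph of a member of $\Hext$ has minimum $\ell$-degree at most $\delta(n,k,\ell)$. Thus $H$ has a perfect matching.
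\end{proof}

\section{Outline of the proof of Theorem~\ref{struct}}\label{outline}
\subsection{The method used in~\cite{tz2,tz3}}
The earlier proofs have three components. First, $H$ is shown either to contain an absorbing matching or to be close in edit distance to a parity construction with $|A|=\lfloor n/2\rfloor$. Second, if there is an absorbing matching, it is combined with an almost perfect matching provided by~\cite{mr,rrs} or by~\cite{kot}. Third, if $H$ is close to a parity construction, one applies~\cite[Theorem 4.1]{tz1}. The proof of that theorem has six steps, and it branches according to the parity of $k$ and the construction involved.

\subsection{The new method}
Cut $V(H)$ at random into a family $X$ of $n/k$ sets of size $\lceil k/2\rceil$ and a family $Y$ of $n/k$ sets of size $\lfloor k/2\rfloor$. We try to pair $X$ with $Y$ so that each pair forms an edge.

\medskip
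\noindent{\bf Step 1:} If Hall's condition fails, we use the failure to define colorings $f$ and $g$ of all sets of the two sizes. The numbers $f(X)$ and $g(Y)$ are close, and any small change to the partition that makes them equal yields a perfect matching.

\noindent{\bf Step 2:} We make $f(X)-g(Y)$ even by a bounded number of swaps and the removal of at most one edge. If this is impossible, then $H$ lies inside a member of $\Hext$.

\noindent{\bf Step 3:} We use Lemma~\ref{flex} to bring $f(X)-g(Y)$ to zero.
\medskip

What makes the proof short is that Step~2 needs just one change of parity. If there is none, then $f$ and $g$ satisfy an exact identity modulo $2$, from which $A$ can be read off. We never have to show that $H$ is close to a parity construction, or to estimate $|A|$.

Several ingredients are borrowed. Passing to a bipartite matching problem through a random partition is a well-established device; see~\cite{ko,pik,fh}. The bipartite graph $G$ defined below is from~\cite{tz2}. So is the idea of recovering $A$ by comparing the colors of $S+u$ and $S+v$, which is carried out there in approximate form. The use of a single edge to correct parity appears in~\cite{rrs,tz1}. Our contribution is the rebalancing of the partition by swaps, which replaces all three components above.

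\section{Proof of Theorem~\ref{struct}}
Let $H$ be as in the theorem. Set
$$V:=V(H),\qquad r':=k-r,\qquad m:=n/k,\qquad\eps:=2\alpha .$$
Then $r\ge2$, $1\le r'\le r$ and $100\eps\le1/(500r^2)$. Let $G$ be the bipartite graph with classes $\binom Vr$ and $\binom V{r'}$ in which $x$ and $y$ are adjacent when $x\cup y\in E(H)$. If $r=r'$, the classes are treated as disjoint copies.

A \emph{split} is a pair $(X,Y)$ of families $X\subseteq\binom Vr$ and $Y\subseteq\binom V{r'}$, each of size $m$, whose $2m$ members partition $V$. A swap turns a split into a split, with each of the two altered parts staying in its own family. A perfect matching of $G[X,Y]$ gives a perfect matching of $H$.

The next two lemmas are Steps~1 and~2. In both, $f$ is a coloring of $\binom Vr$ and $g$ is a coloring of $\binom V{r'}$.

\begin{lemma}\label{color}
If $H$ has no perfect matching, then there are a split $(X,Y)$ and colorings $f,g$ with the following properties.
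\begin{itemize}
\item[(i)] $|f(X)-g(Y)|\le22\eps m$.
\item[(ii)] $X$ is $f$-flexible.
\item[(iii)] $G[X',Y']$ has a perfect matching whenever $X'\subseteq\binom Vr$ and $Y'\subseteq\binom V{r'}$ satisfy
$$|X'|=|Y'|,\qquad f(X')=g(Y'),\qquad |X'\triangle X|,\,|Y'\triangle Y|\le m/50 .$$
\end{itemize}
\end{lemma}

\begin{lemma}\label{parity}
Let $(X,Y)$ be a split and let $f,g$ be colorings, with $f$ not constant. Suppose that $H$ is not a subhypergraph of a member of $\Hext$. Then at most $k+1$ swaps turn $(X,Y)$ into a split $(X^*,Y^*)$ such that either $f(X^*)-g(Y^*)$ is even, or some adjacent $x\in X^*$ and $y\in Y^*$ have $f(x)\ne g(y)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{struct}]
Suppose that neither conclusion holds. Take $(X,Y)$, $f$ and $g$ from Lemma~\ref{color}. By~(ii), $f$ is not constant, so Lemma~\ref{parity} gives a split $(X^*,Y^*)$. If $f(X^*)-g(Y^*)$ is odd, delete the parts $x$ and $y$ given by that lemma and set aside the edge $x\cup y$. In either case we now have families $X''$ and $Y'$ of equal size which partition the vertices not set aside, and $D:=f(X'')-g(Y')$ is even. Also
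$$|X''\triangle X|+|Y'\triangle Y|\le4(k+1)+2\le\eps m,$$
so $|D|\le23\eps m$ by~(i).

By~(ii), for some $d\in\{1,2\}$ there are at least $100\eps m$ swaps in $X$ with effect $d$ and at least $100\eps m$ with effect $-d$, all on disjoint pairs of parts. At most $\eps m$ of them involve a part that is missing from $X''$. As $d$ divides $D$, we can make $|D|/d$ of the others to turn $X''$ into a family $X'$ with $f(X')=g(Y')$. We have $|X'\triangle X|\le\eps m+4|D|\le m/50$. By~(iii), $G[X',Y']$ has a perfect matching. Together with the edge set aside, if there is one, it gives a perfect matching of $H$, a contradiction.
\end{proof}

It remains to prove the two lemmas.

\subsection{Proof of Lemma~\ref{color}}
Choose a split $(X,Y)$ uniformly at random. For each $z\in\binom Vr$ define a coloring $f_z$ of $\binom Vr$ by
$$f_z(x)=1\quad\Longleftrightarrow\quad d\big(x,Y\setminus N(z)\big)\ge m/4 .$$

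\begin{claim}\label{typical}
With positive probability both of the following hold.
\begin{itemize}
\item[(a)] $d(x,Y),\,d(y,X)\ge(1/2-\eps)m$ for all $x\in\binom Vr$ and all $y\in\binom V{r'}$.
\item[(b)] For all $z\in\binom Vr$, if $f_z(X)\in[m/3,2m/3]$ then $X$ is $f_z$-flexible.
\end{itemize}
\end{claim}
\begin{proof}
For a fixed $x$, the proportion of tuples in $V^{r'}$ that list a neighbor of $x$ is $r'!\,d_H(x)/n^{r'}\ge1/2-3\alpha/2$. The family $Y$ is distributed as the first $m$ consecutive $r'$-tuples of a random ordering of $V$. So by Lemma~\ref{conc}, the bound on $d(x,Y)$ fails with probability $e^{-\Omega(m)}$. The same argument applies to $d(y,X)$, since $\delta_{r'}(H)\ge(1/2-\alpha)\binom{n-r'}{r}$ by~\eqref{avg}.

For~(b), fix $z$ and condition on $Y$. This determines $f_z$, while $X$ is a uniformly random partition of the remaining $rm$ vertices into $r$-sets. By Lemma~\ref{flex}, (b) fails for $z$ with probability $e^{-\Omega(m)}$. A union bound over the $O(n^r)$ choices of $x$, $y$ and $z$ proves the claim.
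\end{proof}

Fix a split satisfying (a) and (b). Since $G[X,Y]$ has no perfect matching, Proposition~\ref{hall} gives sets $X_0\subseteq X$ and $Y_1\subseteq Y$ with no edge between them. Put $X_1:=X\setminus X_0$ and $Y_0:=Y\setminus Y_1$. By~(a) and the proposition, all four sets have size within $\eps m$ of $m/2$. Hence, by~(a), each $x\in X_0$ has at most $2\eps m$ non-neighbors in $Y_0$, and each $y\in Y_1$ has at most $2\eps m$ non-neighbors in $X_1$. In particular,
\begin{equation}\label{dense}
\text{for $i=0,1$, at most $2\eps m^2$ pairs in $X_i\times Y_i$ are non-adjacent.}
\end{equation}

Pick any $z\in X_0$ and let $f:=f_z$. Define $g(y):=0$ if $d(y,X_0)\ge m/4$, and $g(y):=1$ otherwise. The set $Y\setminus N(z)$ consists of $Y_1$ and at most $2\eps m$ members of $Y_0$. So $f(x)=1$ implies $d(x,Y_1)\ge(1/4-2\eps)m$, while $f(x)=0$ implies $d(x,Y_1)<m/4$. Together with~(a) and the definition of $g$, this gives
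\begin{equation}\label{own}
d\big(x,Y_{f(x)}\big)\ge m/5\quad\text{and}\quad d\big(y,X_{g(y)}\big)\ge m/5\qquad\text{for all $x\in\tbinom Vr$, $y\in\tbinom V{r'}$.}
\end{equation}

Call a member of $X_i$ or $Y_i$ \emph{miscolored} if its color is not $i$. No member of $X_0$ is miscolored, because it has at most $2\eps m$ neighbors in $Y\setminus N(z)$. No member of $Y_1$ is miscolored, because it has no neighbor in $X_0$. A miscolored member of $X_1$ has fewer than $m/4$ neighbors in $Y_1$, and so at least $m/5$ non-neighbors there. Likewise, a miscolored member of $Y_0$ has at least $m/5$ non-neighbors in $X_0$. By~\eqref{dense}, each of $X$ and $Y$ therefore has at most $10\eps m$ miscolored members. It follows that $f(X)$ and $g(Y)$ are both within $11\eps m$ of $m/2$. This proves~(i) and, by~(b), also~(ii).

Now let $X',Y'$ be as in~(iii), and fix $i\in\{0,1\}$. Let $X'_i$ and $Y'_i$ consist of the members of $X'$ and $Y'$ of color $i$. Then $|X'_i|=|Y'_i|$ and
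$$|X'_i\triangle X_i|,\ |Y'_i\triangle Y_i|\le m/50+10\eps m\le m/30 .$$
By~\eqref{own}, $G[X'_i,Y'_i]$ has minimum degree at least $m/5-m/30=m/6$. If it had no perfect matching, Proposition~\ref{hall} would give sets $I\subseteq X'_i$ and $J\subseteq Y'_i$, each of size more than $m/6$, with no edge between them. Then $I\cap X_i$ and $J\cap Y_i$ would each have size more than $m/10$, contrary to~\eqref{dense}. So $G[X'_0,Y'_0]$ and $G[X'_1,Y'_1]$ both have perfect matchings, which proves~(iii). \qed

\subsection{Proof of Lemma~\ref{parity}}
Suppose that the conclusion fails. All congruences below are modulo $2$.

Let $x$ be an $r$-set and let $y$ be an $r'$-set disjoint from $x$. Choose one part of $X$ and one part of $Y$, and move the vertices of $x$ into the first and those of $y$ into the second, one at a time. After at most $k$ swaps we reach a split $(X^*,Y^*)$ with $x\in X^*$ and $y\in Y^*$. By our assumption,
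\begin{equation}\label{same}
f(x)=g(y)\quad\text{whenever $x\cup y\in E(H)$.}
\end{equation}
Moreover, $f(X^*)-g(Y^*)$ is odd, and it stays odd after one more swap between $x$ and $y$. Writing $x=S+u$ and $y=T+v$, we obtain
\begin{equation}\label{ident}
f(S+u)+f(S+v)\equiv g(T+u)+g(T+v)
\end{equation}
for all distinct $u,v\in V$ and all disjoint $S,T\subseteq V\setminus\{u,v\}$ with $|S|=r-1$ and $|T|=r'-1$.

Since $n$ is large, any two choices of $S$ are disjoint from a common choice of $T$, and vice versa. So both sides of~\eqref{ident} equal a residue $w(u,v)$ that depends only on $u$ and $v$. Put $w(u,u):=0$ and fix $v_0\in V$. Using the left side of~\eqref{ident} with a set $S$ that avoids $u$, $v$ and $v_0$, we see that
$$w(u,v)\equiv w(u,v_0)+w(v,v_0).$$
Let $A:=\{u\in V:w(u,v_0)\equiv1\}$ and $B:=V\setminus A$. Then replacing one vertex of an $r$-set $x$ does not change the parity of $f(x)+|x\cap A|$, and the same holds for $g$. Hence there are constants $a$ and $b$ such that
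$$f(x)\equiv|x\cap A|+a\quad\text{and}\quad g(y)\equiv|y\cap A|+b\qquad\text{for all $x\in\tbinom Vr$, $y\in\tbinom V{r'}$.}$$
As $f$ is not constant, $A$ and $B$ are non-empty. By~\eqref{same}, every edge $e$ of $H$ has $|e\cap A|\equiv a+b$. Summing over the parts of $(X,Y)$ gives
$$1\equiv f(X)+g(Y)\equiv|A|+(a+b)m .$$
If $a+b$ is even, then $H\subseteq\overline{\mathcal B}_{n,k}(A,B)$ and $|A|$ is odd. If $a+b$ is odd, then $H\subseteq\mathcal B_{n,k}(A,B)$ and $|A|\not\equiv n/k$. In both cases $H$ is a subhypergraph of a member of $\Hext$, a contradiction. \qed

\end{document}
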